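\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbc}{{\mathbb C}}
\newcommand{\bbg}{{\mathbb G}}
\newcommand{\bbt}{{\mathbb T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\HS}{{\rm HS}}
\def\E{{\rm E}}
\def\esd{{\rm ESD}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Laplacians of directed Erd\H{o}s-R\'enyi random graphs]{Spectra of Laplacian Matrices of Directed\\ Erd\H{o}s-R\'enyi Random Graphs at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

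\begin{abstract}
Let $\Delta_N$ be the Laplacian matrix of the directed Erd\H{o}s-R\'enyi random graph with $N$ vertices and edge probability $p_N$. We prove that the empirical distribution of its complex eigenvalues has a deterministic limit in every regime of $p_N$. When $Np_N(1-p_N)\to\infty$, however slowly, the limit after centering and scaling is the Brown measure of the free sum of a circular and a Gaussian element. Bordenave, Caputo and Chafa\"i had obtained this limit for $Np_N\gg(\log N)^6$, leaving the sparser range open. When $Np_N\to\lambda\in(1,\infty)$, the limit is the Brown measure of the Laplacian of a directed Poisson tree. The proof combines a decoupling of the degrees from the edges with a lower bound on the determinant that is obtained by resampling rows only. As applications, we locate atoms of the bounded-degree limit and determine its behavior for large $\lambda$.
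\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

The Laplacian matrix of a graph generates the continuous-time random walk on it. For undirected Erd\H{o}s-R\'enyi random graphs its spectrum has been described on the global scale (\cite{BDJ,Jiang,CHHS}), in the bulk (\cite{HL}) and at the edge (\cite{CLO}). For \emph{directed} graphs the Laplacian is not normal and its eigenvalues are complex. Such matrices are used in physics to model generic master equations (\cite{Timm,NDH}).

Our subject is the limiting eigenvalue distribution in the directed case. The basic result is due to Bordenave, Caputo and Chafa\"i \cite{BCC}, who identified the limit as a Gaussian deformation of the circular law, provided the mean degree grows faster than $(\log N)^6$. We know of no later improvement of this condition. For the \emph{adjacency} matrix, similar conditions (\cite{GT,Wood,BR}) have since been removed. Rudelson and Tikhomirov \cite{RT} proved the circular law for every diverging mean degree, and Sah, Sahasrabudhe and Sawhney gave a shorter proof \cite{SSS1} and settled the case of bounded mean degree \cite{SSS2}. Recent work treats adjacency matrices of directed inhomogeneous graphs (\cite{HP}) and polynomials in dense random matrices (\cite{CKMYZ,Han}). These results concern matrices built from independent entries. In the Laplacian, the diagonal is a function of the other entries and is as large as they are in its effect on the spectrum. We remove the condition of \cite{BCC} for the Erd\H{o}s-R\'enyi graph, and we also cover bounded mean degree.

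To identify the limit for diverging degrees we follow the scheme that Chakrabarty, Hazra, den Hollander and Sfragara \cite{CHHS} used for symmetric Laplacians, building on \cite{BDJ}. The degrees are \emph{decoupled} from the edges, both are \emph{Gaussianised}, and the limit is read off as a free sum. In the directed case this gives the singular values. To reach the eigenvalues we must show that the smallest singular values contribute negligibly to the logarithm of the determinant, and this is the main work of the paper.

The paper is structured as follows. Theorems~\ref{t.div}--\ref{t.bdd} are stated in the rest of this section. Section~\ref{sec:preps} treats the singular values at scales where approximation arguments suffice, and Section~\ref{sec:small} treats the smallest ones. The theorems are proved in Section~\ref{sec:proofs}, and two applications are given in Section~\ref{sec:appl}. Standard tools and some linear algebra are listed in Appendix~\ref{sec:facts}.

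\subsection{Setting}

Let $\bbg_N$ be the random directed graph on $[N]=\{1,\ldots,N\}$ in which each edge $i\to j$ with $i\ne j$ is present independently with probability $p=p_N$. Put $d=Np$. The Laplacian $\Delta_N$ has entries
\[
\Delta_N(i,j)=\begin{cases}
1\{i\to j\},&i\ne j\,,\\
-\#\{l\colon\,i\to l\},&i=j\,.
\end{cases}
\]
For an $N\times N$ matrix $B$, we write $\esd(B)$ for the uniform distribution on its $N$ complex eigenvalues, counted with algebraic multiplicity. The limits are described by the following notion (see \cite{HS}).

\begin{defn}
Let $T$ be an operator affiliated with a tracial $W^*$-probability space $(\mathcal A,\tau)$, with $\tau(\log^+|T|)<\infty$. Its \emph{Brown measure} is the unique probability measure $\mu$ on $\bbc$ such that $\int\log^+|\zeta|\,\mu(d\zeta)<\infty$ and
\[
\int_\bbc\log|\zeta-z|\,\mu(d\zeta)=\tau\left(\log|T-z|\right)\qquad\forall\,z\in\bbc\,.
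\]
\end{defn}

\subsection{Diverging degrees}

Let $T_c$ be a standard circular element, and let $T_g$ be a self-adjoint operator with the standard normal law that is freely independent of $(T_c,T_c^*)$. Let $\mu_\infty$ be the Brown measure of $T_c+T_g$.

\begin{theorem}
\label{t.div}
If $\lim_{N\to\infty}Np(1-p)=\infty$, then
\[
\lim_{N\to\infty}\esd\left(\frac{\Delta_N+Np}{\sqrt{Np(1-p)}}\right)=\mu_\infty\quad\text{weakly in probability}\,.
\]
\end{theorem}

The measure $\mu_\infty$ was analyzed in \cite{BCC}, where it is shown to have a density.

\subsection{Bounded degrees}

Let $\bbt_\lambda$ be the random directed tree with root $o$ in which every vertex has a Poisson($\lambda$) number of children joined to it by outgoing edges, and an independent Poisson($\lambda$) number joined to it by incoming edges. This tree is unimodular. The bounded equivariant operators on $\ell^2(\bbt_\lambda)$, with $\tau(S)=\E\langle\delta_o,S\delta_o\rangle$, form a tracial $W^*$-probability space (\cite[Section 5]{AL}). The Laplacian $T_\lambda$ of $\bbt_\lambda$ is affiliated with it and has a finite second moment. Let $\mu_\lambda$ be its Brown measure.

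\begin{theorem}
\label{t.bdd}
Suppose that $\lim_{N\to\infty}Np=\lambda\in[0,\infty)$. If $\lambda>1$, then
\[
\lim_{N\to\infty}\esd(\Delta_N)=\mu_\lambda\quad\text{weakly in probability}\,.
\]
If $\lambda\le1$, then the limit exists and is the law of minus a Poisson$(\lambda)$ random variable.
\end{theorem}

\begin{remark}
\label{r.compl}
{\rm The Laplacians of a graph and of its complement add up to $\one\one^{\mathsf T}-N$, where $\one$ is the all-ones vector, and both annihilate $\one$. Hence, apart from one eigenvalue $0$, their spectra are exchanged by $\zeta\mapsto-N-\zeta$. Thus Theorem~\ref{t.bdd} also settles the case where $N(1-p)$ converges, and the two theorems cover every sequence $(p_N)$ along subsequences. Since $\mu_\infty$ is invariant under $\zeta\mapsto-\zeta$, it suffices to prove Theorem~\ref{t.div} for $p\le\frac12$.}
\end{remark}

\begin{remark}
{\rm (1) We take three ideas from \cite{SSS1,SSS2}: following a truncated product of singular values by means of a random walk, using unique-neighbor expansion to study approximate null vectors, and adding high-degree vertices last when the mean degree is bounded. Those papers build the matrix by adding a row and a column at a time. For the Laplacian this is problematic, because a new column changes the diagonal entry of every in-neighbor.

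\medskip\noindent
(2) Instead we keep the vertex set fixed and \emph{replace rows at uniformly random positions}. This requires approximate left null vectors to be spread over a positive fraction of all coordinates, uniformly in $d$, and approximate right null vectors to be spread after subtracting a constant. Both are proved in Lemma~\ref{l.spread}. The fluctuation of the degree of the new row then becomes a source of anti-concentration.

\medskip\noindent
(3) The paper \cite{BCC} also allows random weights on the edges. We only treat unit weights, and we make no claim about rates of convergence or extreme eigenvalues.}
\end{remark}

\section{Preparatory approximations}
\label{sec:preps}

In Sections~\ref{sec:preps}--\ref{sec:small} we work in one of the following two regimes, with $z\in\bbc$.
\begin{itemize}
\item[(D)] $p\le\frac12$ and $d\to\infty$. We put $a=\sqrt{Np(1-p)}$, $w=az-d$ and $T=T_c+T_g$.
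\item[(B)] $d\to\lambda\in(1,\infty)$. We put $a=1$, $w=z$ and $T=T_\lambda$.
\end{itemize}
Loops do not affect the Laplacian. We may therefore write
\[
\Delta_N=\xi-\diag(k_1,\ldots,k_N)\,,\qquad k_i=\sum_{j=1}^N\xi_{ij}\,,
\]
where all $N^2$ entries of $\xi$ are i.i.d.\ Bernoulli($p$). Put
\[
M=\Delta_N-w\,,\qquad Y=M/a\,.
\]
Singular values are listed in \emph{increasing} order, $\sigma_1\le\cdots\le\sigma_N$. Their empirical distribution for a matrix $B$ is $\nu(B)$, and $\nu_z$ is the law of $|T-z|$. The matrix $B$ with its $i$-th row set to zero is $B^{(i)}$. In both regimes $\E\|Y\|_\HS^2=O(N)$.

\subsection{Decoupling}

In the directed case the degrees can be separated from the edges by an explicit coupling.

\begin{lemma}
\label{l.decouple}
In regime {\rm(D)}, $\xi$ can be coupled with a matrix $\xi'$ of the same law that is independent of $(k_1,\ldots,k_N)$ and satisfies $\E\|\xi-\xi'\|_\HS^2\le2Na$.
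\end{lemma}

\begin{proof}
Sample $\xi'$, with row sums $k_i'$, and independently sample i.i.d.\ Binomial$(N,p)$ variables $k_i$. In row $i$ of $\xi'$, add or delete $|k_i-k_i'|$ ones at uniformly chosen positions so that the row sum becomes $k_i$. Given $k_i$, the new row is uniform among the rows with that sum. So the new matrix $\xi$ has the correct law, and $\E\|\xi-\xi'\|_\HS^2=N\E|k_1-k_1'|\le2Na$.
\end{proof}

\subsection{Gaussianisation}

The next lemma is not new (see \cite{BCC}), but after decoupling its proof is short.

\begin{lemma}
\label{l.gauss}
In regime {\rm(D)}, $\nu(Y)\to\nu_z$ weakly in probability for every $z$.
\end{lemma}

\begin{proof}
Put $Z=(\xi'-p\one\one^{\mathsf T})/a$ and $G=\diag((d-k_i)/a)$. By Lemma~\ref{l.decouple}, $Y-(Z+G-z)$ is the sum of a matrix of rank one and a matrix with expected squared Hilbert-Schmidt norm $o(N)$. By Fact~\ref{f.pert}, it suffices to prove that $\E\,\nu(Z+G-z)\to\nu_z$.

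The matrices $Z$ and $G$ are independent. The diagonal entries of $G$ are i.i.d., and their moments converge to those of a standard normal variable $g$. The entries of $Z$ are i.i.d.\ and centered, with variance $1/N$ and $\E|Z_{ij}|^q\le N^{-1}a^{2-q}$ for $q\ge2$. Expand
\[
N^{-1}\E\Tr\left(G^{n_1}Z^{e_1}\cdots G^{n_m}Z^{e_m}\right)\,,\qquad e_j\in\{1,*\}\,,
\]
as a sum over closed walks. Only walks that use no entry of $Z$ exactly once contribute. Those with $v$ vertices and $r$ distinct entries contribute $O(N^{v-1-r}a^{2r-m})$, where $v\le r+1$ and $2r\le m$. Since $a\to\infty$, only the terms with $v=r+1$ and $m=2r$ survive, exactly as for Gaussian entries. These walks go around a tree and use each entry once through $Z$ and once through $Z^*$. The limit is therefore
\[
\sum_{\varpi}\ \prod_{V\in K(\varpi)}\E\left(g^{\sum_{j\in V}n_j}\right)\,,
\]
where $\varpi$ runs over the non-crossing pairings that match each $Z$ with a $Z^*$, and $K(\varpi)$ is the Kreweras complement, taken on the positions of the powers of $G$. By \cite[Theorem 14.4]{NS}, this is the corresponding mixed moment of $T_g$ and $T_c$. Hence the even moments of $\E\,\nu(Z+G-z)$ converge to those of $\nu_z$. They determine $\nu_z$ by Carleman's criterion, because the $L^q$-norm of $T-z$ is at most $2+|z|+\sqrt q$.
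\end{proof}

\subsection{Local approximation}

For bounded degrees the tree takes the place of the Gaussian model.

\begin{lemma}
\label{l.local}
In regime {\rm(B)}, $\nu(Y)\to\nu_z$ weakly in probability for every $z$.
\end{lemma}

\begin{proof}
The graph $\bbg_N$ converges locally in probability to $\bbt_\lambda$. Let $P_k$ be the projection onto the vertices of total degree at most $k$, in either graph. The operators $P_k\Delta_NP_k$ are uniformly bounded, and their $*$-moments are averages of bounded local functions. These moments therefore converge to those of $P_kT_\lambda P_k$, and $\nu(P_k\Delta_NP_k-z)$ converges to the law of $|P_kT_\lambda P_k-z|$. In both graphs the truncation is a perturbation of normalized rank at most $2P(\deg o>k)+o(1)$. Apply Fact~\ref{f.pert} and let $k\to\infty$.
\end{proof}

\subsection{Moderately small singular values}

In regime (D) we need a bound at scales that shrink with $d$.

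\begin{lemma}
\label{l.moderate}
In regime {\rm(D)} there is an absolute constant $C$ such that, for all $z$ and $N\ge4$,
\[
\E\,\#\{l\colon\,\sigma_l(Y)\le\eta\}\le C\eta N\,,\qquad\eta\ge d^{-1/2}\,.
\]
\end{lemma}

\begin{proof}
Put $v_i=\eta\,(YY^*+\eta^2)^{-1}(i,i)\le1/\eta$ and $\bar v=N^{-1}\sum_iv_i$. The number to be estimated is at most $2\eta N\bar v$. If $X$ is row $i$ of $Y$, then Schur's formula gives
\[
v_i=\frac1{\eta+XWX^*}\,,\qquad W=\eta\left(Y^{(i)*}Y^{(i)}+\eta^2\right)^{-1}\,.
\]
Here $W$ is independent of $X$, $0\le W\le1/\eta$ and $\Tr W\ge N\bar v$. The vector $X^*$ differs from $\chi=((\xi_{ij}-p)/a)_{j\in[N]}$ by a linear combination of $\one$ and $e_i$. Let $W'=W^{1/2}QW^{1/2}$, where $Q$ projects onto the orthogonal complement of $W^{1/2}\one$ and $W^{1/2}e_i$. Then
\[
XWX^*\ge\chi^*W'\chi\,,\qquad\omega:=N^{-1}\Tr W'\ge\bar v-2/(N\eta)\,.
\]
Given $W$, the variable $\chi^*W'\chi$ has mean $\omega$ and variance at most
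\[
\frac1{Na^2}\sum_jW'(j,j)^2+\frac2{N^2}\|W'\|_\HS^2\le\frac{C\omega}{d\eta}\,.
\]
On $\{\omega\ge1\}$ it is therefore below $\frac12$ with conditional probability at most $C/(d\eta)$. Since $\bar v\ge2$ implies $\omega\ge1$, we get $\E[v_i;\,\bar v\ge2]\le2+C/(d\eta^2)\le C$. Averaging over $i$ gives $\E\bar v\le C$.
\end{proof}

\section{The smallest singular values}
\label{sec:small}

Fix $R\ge2$. From now on $z$ is \emph{random}. It is independent of everything else and uniformly distributed on
\[
\mathcal K_R=\{z\in\bbc\colon\,|z|\le R,\ |\Im z|\ge1/R\}\,.
\]
The constants $C,c>0$ depend only on $R$ and, in regime (B), on $\lambda$. We always take $N$ large. Note that $1/R\le|w|\le Cd$, and that all diagonal entries of $M$ have modulus at least $1/R$.

For $x\in\bbc^N$, let $x_1^*\ge\cdots\ge x_N^*$ be the moduli of its coordinates in decreasing order. The \emph{top $s$ indices} of $x$ are those of the $s$ largest moduli, with ties broken arbitrarily. For an $N\times N$ matrix $B$, put
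\[
\Pi_h(B)=\prod_{l>h}\sigma_l(B)\,,\qquad\text{so that}\quad\Pi_0(B)=|\det B|\,.
\]
Our goal is to bound $\Pi_0$ from below by $\Pi_h$, with $h$ large, evaluated at a matrix that differs in few rows.

\subsection{Expansion}

Let $b,\rho\in(0,1)$ be constants, to be fixed in Lemma~\ref{l.good}. Put
\[
s_0=\lceil\log^2N\rceil\,,\qquad s_1=\lceil bN/d\rceil\,,\qquad u(s)=\lceil s(s/N)^{1/4}\rceil\,.
\]
In regime (D) put $s_2=\lceil\rho N\rceil$. In regime (B) put $s_2=s_1$ and $\rho=b/(2\lambda)$. In both cases $s_2\ge\rho N$.

\begin{defn}
Let $\xi$ be a $\{0,1\}$-valued matrix and $M=\xi-\diag(k_i)-w$. We call $M$ \emph{good} if the following hold for both $\Xi=\xi$ and $\Xi=\xi^{\mathsf T}$.
\begin{itemize}
\item[(G1)] $\xi$ has at most $8Nd$ ones.
\item[(G2)] Let $s_0\le s<s_1$ and $S\subset S'$, with $|S|=s$ and $|S'|=s+u(s)$. There are more than $4u(s)$ indices $l$ such that either $l\in S$ and row $l$ of $\Xi$ has no one in $S'$, or $l\notin S'$ and row $l$ of $\Xi$ has a single one in $S'$, which lies in $S$.
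\item[(G3)] If $|S|<s_1$, then at least $N/2$ rows $l\notin S$ of $\xi$ have no one in $S$.
\item[(G4)] In regime {\rm(D)}: if $\gamma\in\bbc$ and $x\in\bbc^N$ has fewer than $s_2$ non-zero coordinates, then $|(\Xi x)_l-\gamma|\ge x_{s_1}^*/3$ for at least $bN/8$ indices $l$.
\item[(G5)] Every principal submatrix of $M$ of order less than $s_0$ has an inverse of norm at most $\exp(\log^7N)$.
\end{itemize}
\end{defn}

By (G1), a good matrix satisfies $\sum_l\sigma_l(M)\le\sum_{i,j}|M(i,j)|\le CNd$. Consequently,
\begin{equation}
\label{e.upper}
\sigma_l(M)\le Cd\quad\text{for }l\le N/2\,,\qquad\prod_{l\in I}\sigma_l(M)\le\left(CNd/|I|\right)^{|I|}\quad\text{for }\emptyset\ne I\subset[N]\,.
\end{equation}
Let $\pi$ be the law of a row of i.i.d.\ Bernoulli($p$) variables.

\begin{lemma}
\label{l.good}
There are $b,\rho,\kappa\in(0,1)$ with the following property. Let the rows of $\xi$ be i.i.d.\ with law $\pi'$, where $\pi'=\pi$ in regime {\rm(D)} and $(1-\kappa)\pi\le\pi'\le(1+\kappa)\pi$ in regime {\rm(B)}. Then $M$ is good with probability at least $1-\exp(-c\log^2N)$.
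\end{lemma}

\begin{proof}
Every event has probability at most $2^N$ times its probability under $\pi$. By Chernoff's bound, (G1) thus fails with probability at most $2^{N-8Nd}$. If $|S|<s_1$, then under $\pi$ a row has a one in $S$ with probability at most $b$. So (G3) fails with probability at most $8^Nb^{N/4}$, which is exponentially small for $b\le2^{-16}$.

For (G2), put $y=s/N\le b/d$ and $u=u(s)\le s$. Fix $S\subset S'$, and let $V$ be the number of indices counted in (G2). Under $\pi$ the rows of $\Xi$ are independent. An index in $S$ fails to be counted with probability at most $p(s+u)$. An index outside $S'$ is counted with probability $sp(1-p)^{s+u-1}\ge(1-2b)dy$. For $\Xi=\xi$, passing to $\pi'$ changes these two bounds by factors $1\pm\kappa$. For $\Xi=\xi^{\mathsf T}$, the variable $V$ depends on at most $2s$ rows of $\xi$, so passing to $\pi'$ costs a factor at most $(1+\kappa)^{2s}$. In both cases
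\[
\E\,y^{2V}\le(1+\kappa)^{2s}\left(y^2+dy(1+u/s)\right)^s\exp\left[-(1-\kappa)(1-y^2)(1-2b)(1-2y)ds\right]\,.
\]
There are at most $(e/y)^s(eN/u)^u$ pairs $(S,S')$, and $P(V\le4u)\le(N/u)^{8u}\,\E\,y^{2V}$. Moreover,
\[
\frac us\log\frac{eN}u\le y^{1/4}\log(ey^{-5/4})+\frac{\log(eN)}{s_0}\,.
\]
Hence, given $\kappa'>0$, we can choose $b$ and $\kappa$ so small that (G2) fails at size $s$ with probability at most
\[
2\left[(1+\kappa')\,d\,e^{1-(1-\kappa')d}\right]^s\,.
\]
The function $te^{1-t}$ is decreasing and less than $1$ on $(1,\infty)$, and $\liminf d>1$. For small $\kappa'$ the last bound is therefore at most $2e^{-cs}$. Sum over $s\ge s_0$.

For (G4), fix $x$ and $\gamma$ with $t=x_{s_1}^*>0$. Let $\mathcal S\subset\bbc$ be the open square with center $\gamma$ and horizontal and vertical sides of length $2t/3$. Its diameter is less than $t$. Condition on the entries of row $l$ outside the top $s_1$ indices of $x$. Among these $s_1$ positions there is no one with probability at least $1/4$, and exactly one with probability at least $b/4$. If the first outcome puts $(\Xi x)_l$ in $\mathcal S$, then the second does not. Hence $P((\Xi x)_l\notin\mathcal S)\ge b/4$. As a condition on the row, this event is a union of four half-spaces that involve the same set of at most $s_2$ coordinates. Such sets cut out at most
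\[
\binom N{s_2}\left(\frac{2eN}{s_2+1}\right)^{4(s_2+1)}
\]
subsets of any $2N$ points. Choose $\rho\le b/100$ so small that this is at most $\exp(b^2N/1024)$. Fact~\ref{f.vc}, with deviation $b/8$, shows that (G4) fails with exponentially small probability.

For (G5), the principal submatrices of $\xi-\diag(k_i)$ of order less than $s_0$ have $\exp(O(\log^3N))$ eigenvalues in total. The variable $w$ is independent of them and has a bounded density. With probability at least $1-\exp(-\log^4N)$, it is at distance at least $\exp(-\log^4N)$ from all of them. Then the corresponding submatrices of $M$ have determinants of modulus at least $\exp(-\log^6N)$ and norms at most $N^2$. This gives (G5).
\end{proof}

\subsection{Spreading}

An approximate null vector of a good matrix that is small outside $s_2$ coordinates is small everywhere, with a loss that is integrable in $s/N$.

\begin{lemma}
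\label{l.spread}
Let $M$ be good and $x\in\bbc^N$. Assume one of the following:
\begin{itemize}
\item[(a)] $\gamma=0$ and $\vep=x_{s_2}^*+N^{-1/2}\|M^{\mathsf T}x\|_2$;
\item[(b)] $\gamma\in\bbc$, $x_i=0$ for some $i$, and $\vep=x_{s_2}^*+N^{-1/2}\bigl(\sum_{l\ne i}|(Mx)_l-\gamma|^2\bigr)^{1/2}$.
\end{itemize}
Then
\[
|\gamma|+x_s^*\le e^{\Lambda(s)}\vep\,,\qquad\Lambda(s)=C(N/s)^{1/3}\log(2d)\,,\qquad1\le s\le N\,.
\]
\end{lemma}

\begin{proof}
Let $(B,\Xi)=(M^{\mathsf T},\xi^{\mathsf T})$ in case (a) and $(B,\Xi)=(M,\xi)$ in case (b). For $1\le u\le N$, call an index $l$ \emph{$u$-regular} if
\[
|(Bx)_l-\gamma|\le\sqrt{N/u}\,\vep\,,
\]
row $l$ and column $l$ of $\xi$ each have at most $8Nd/u$ ones, and, in case (b), $l\ne i$. By (G1) and the definition of $\vep$, at most $4u$ indices are not $u$-regular. If $l$ is $u$-regular, then $\sum_j|B(l,j)|\le CNd/u$. Put $y_s=x_s^*+|\gamma|+\vep$. We proceed in three steps.

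\medskip\noindent
{\bf 1.\ From $s_2$ to $s_1$.}
We claim that $x_{s_1}^*\le Cd\vep$. In regime (B) this is trivial. In regime (D), let $x'$ be the restriction of $x$ to its top $s_2-1$ indices. By (G4) and $\rho\le b/100$, there is a $\lceil bN/100\rceil$-regular index $l$ outside this set with $|(\Xi x')_l-\gamma|\ge x_{s_1}^*/3$. Since $(Bx')_l=(\Xi x')_l$, we get
\[
x_{s_1}^*/3\le|(Bx)_l-\gamma|+Cd\,x_{s_2}^*\le Cd\vep\,.
\]
In case (b), apply (G3) to the top $s_1-1$ indices. It gives a $\lceil N/10\rceil$-regular row of $B$ that vanishes on these indices, so $|\gamma|\le C\vep+Cd\,x_{s_1}^*$. In all cases $y_s\le Cd^2\vep$ for $s\ge s_1$.

\medskip\noindent
{\bf 2.\ From $s_1$ to $s_0$.}
Let $s_0\le s<s_1$ and $u=u(s)$. Let $S$ and $S'$ be the top $s$ and the top $s+u$ indices. One of the indices $l$ counted in (G2) is $u$-regular. Row $l$ of $B$ has exactly one non-zero entry in $S'$. This entry lies in $S$ and has modulus at least $1/R$. Therefore
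\[
y_s\le(CNd/u)\,y_{s+u}\,.
\]
Iterate this inequality until the index is at least $s_1$. While the index lies in $[t,2t)$, there are at most $2(N/t)^{1/4}$ steps, each with a factor at most $(2dN/t)^C$. Summing the logarithms over $t=s,2s,4s,\ldots$ gives the claim for all $s\ge s_0$.

\medskip\noindent
{\bf 3.\ From $s_0$ to $1$.}
Let $S$ consist of the top $s_0-1$ indices, with $i$ removed in case (b). Then $|x_j|\le x_{s_0}^*$ for $j\notin S$, because $x_i=0$ in case (b). The rows indexed by $S$ give $\|B_{S\times S}\,x_S\|_2\le N^2y_{s_0}$. By (G5), $x_1^*\le N^2\exp(\log^7N)\,y_{s_0}$. Since $\log^7N\le C(N/s_0)^{1/3}$, the claim follows for $s<s_0$.
\end{proof}

\subsection{Replacing one row}

We first specify the law $\pi_1$ of the new row. In regime (D), put $K=d$ and $\pi_1=\pi$. In regime (B), let $K>2\lambda$ be a large constant. Let $\pi_1$ be the law of $N$ i.i.d.\ Bernoulli($K/N$) variables, conditioned on having at most $2K$ ones. The conditioning event has probability at least $\frac12$, and $\pi_1\le2K^{2K}\pi$.

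\begin{lemma}
\label{l.row}
There are constants $C_0,C_1,C_2\ge1$, not depending on $K$, with the following property. Put
\[
\delta=\frac{C_0}{\sqrt{\rho K}}\,,\qquad\tau_h=\exp\left[-C_1\left(\frac N{h+1}\right)^{1/3}\log(2d)\right]\,,\qquad\omega_i=C_2(d+k_i)\,.
\]
Let $M$ be good and $0\le h\le N/4$.
\begin{itemize}
\item[(i)] $\Pi_{h+1}(M^{(i)})\ge\Pi_h(M)/\omega_i$ for all $i$.
\item[(ii)] If $h\ge1$, then $\Pi_h(M^{(i)})\ge\tau_h\Pi_h(M)/\omega_i$ for at least $3\rho N/4$ indices $i$.
\item[(iii)] Fix $i$, and let $M'$ be the matrix that results when row $i$ of $\xi$ is replaced by a sample from $\pi_1$. Then $\Pi_h(M')\ge\Pi_h(M^{(i)})$. If $h\ge1$, then $\Pi_{h-1}(M')\ge\tau_h\Pi_h(M^{(i)})$ with probability at least $1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Fact~\ref{f.row}(b) and \eqref{e.upper}, and the first claim in (iii) is Fact~\ref{f.row}(a). Let $h\ge1$, put $s=\lceil h/4\rceil$, and define
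\[
t=\frac{e^{-\Lambda(s)}}{11R}\sqrt{\frac h{200N}}\,.
\]
Choose $C_1$ so large that $\tau_h\le t\sqrt\rho/80$.

We prove (ii). If $\sigma_h(M)\ge t$, then $\Pi_{h-1}(M)\ge t\,\Pi_h(M)$, and (i) gives the claim for all $i$. Otherwise, let $P$ project onto the left singular vectors of the $h$ smallest singular values of $M$. Let $x$ be a standard complex Gaussian vector in the range of $P$. Apply Fact~\ref{f.gauss}, and Lemma~\ref{l.spread}(a) to $\bar x$. With probability at least $0.9$,
\[
11t\le e^{-\Lambda(s)}x_s^*\le x_{s_2}^*+10t\,,
\]
so that $x_{s_2}^*\ge t$. Thus $\sum_iP(|x_i|\ge t)\ge0.9\rho N$. An index with $\|Pe_i\|_2<t\sqrt\rho/3$ contributes at most $\rho/9$ to this sum, by Markov's inequality. Hence $\|Pe_i\|_2\ge t\sqrt\rho/3$ for at least $3\rho N/4$ indices, and Fact~\ref{f.row}(c) gives (ii).

We prove (iii). If $\sigma_h(M^{(i)})\ge t$, then $\Pi_{h-1}(M')\ge\Pi_{h-1}(M^{(i)})\ge t\,\Pi_h(M^{(i)})$. Otherwise, let $Q$ project onto the right singular vectors of the $h$ smallest singular values of $M^{(i)}$. Let $x$ be a standard complex Gaussian vector in the range of $Q$, independent of the new row. Put $x'=x-x_i\one$ and $\gamma=wx_i$. Since $M\one=-w\one$, we have
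\[
x_i'=0\,,\qquad Mx'-\gamma\one=Mx\,,\qquad x_s^*\le R\left(|\gamma|+(x')_s^*\right)\,.
\]
Fact~\ref{f.gauss} and Lemma~\ref{l.spread}(b) show, as before, that $(x')_{s_2}^*\ge t$ with probability at least $0.9$. If $(\xi_j')$ is the new row of $\xi$ and $X$ is row $i$ of $M'$, then
\[
Xx=\sum_j\xi_j'\,x_j'-wx_i\,.
\]
By Fact~\ref{f.kr},
\[
P\left(|Xx|\le t/8,\ (x')_{s_2}^*\ge t\right)\le C/\sqrt{\rho K}\,.
\]
On the other hand, given $X$, the variable $Xx$ is Gaussian with variance $\|XQ\|_2^2$. If $\|XQ\|_2\le t/80$, then the event in the last display has conditional probability at least $0.89$. Hence $P(\|XQ\|_2\le t/80)\le\delta$ for a suitable $C_0$, and Fact~\ref{f.row}(d) completes the proof.
\end{proof}

\subsection{Replacing many rows}
\label{sec:many}

Assume that $\delta\le\rho/100$. This holds for large $N$ in regime (D), and for large $K$ in regime (B). Put $\alpha=\rho/10$. Put $\theta=\rho/100$ in regime (D), and $\theta=\min\{\rho/100,\kappa/(4K^{2K})\}$ in regime (B). In both regimes
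\[
\pi_0=\frac{\pi-\theta\pi_1}{1-\theta}
\]
is a probability measure. In regime (D) it equals $\pi$.

Start from a matrix $\xi$ with i.i.d.\ rows of law $\pi_0$. Visit its rows in a uniformly random order, replacing each by an independent sample from $\pi_1$. Let $M^{[n]}$ be the matrix $M$ after $n$ replacements.

\begin{prop}
\label{p.walk}
With probability $1-o(1)$, all $M^{[n]}$ with $n\le2\theta N$ are good. If $n+m\le2\theta N$, $m\ge\sqrt N$ and $0\le k\le m$, then
\begin{equation}
\label{e.walk}
\log\Pi_k(M^{[n+m]})\ge\log\Pi_{\lfloor\alpha m\rfloor}(M^{[n]})-CN^{1/3}m^{2/3}\log(2d)
\end{equation}
with probability at least $1-5\delta e^{-k}/\rho-o(1)$, uniformly in $n,m,k$.
\end{prop}

\begin{proof}
The proof has three steps.

\medskip\noindent
{\bf 1.\ All matrices are good.}
For $t\le2\theta$, the law
\[
(1-t)\pi_0+t\pi_1=\pi+\frac{t-\theta}{1-\theta}\,(\pi_1-\pi)
\]
satisfies the hypothesis of Lemma~\ref{l.good}. Sample i.i.d.\ rows from this mixture with $t=n/N$, and condition on exactly $n$ of them coming from $\pi_1$. The resulting matrix has the law of $M^{[n]}$, and the conditioning event has probability at least $1/(N+1)$. A union bound over $n$ gives the first claim.

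\medskip\noindent
{\bf 2.\ The height process.}
Write $M_j=M^{[n+j]}$, and let $i_j$ be the row replaced in passing from $M_{j-1}$ to $M_j$. Let $\mathcal F_j$ be generated by $z$ and the process up to $M_j$. Put
\[
f_j=\lfloor\alpha(m-j)^2/m\rfloor\,,\qquad0\le j\le m\,.
\]
We define heights $H_j\ge f_j$, starting from $H_0=f_0$. Suppose that $M_{j-1}$ is good. Let $L_j=1$ if $H_{j-1}\ge1$ and $i_j$ satisfies the inequality in Lemma~\ref{l.row}(ii) at height $H_{j-1}$, and let $L_j=0$ otherwise. Let $R_j$ be the indicator that the second inequality in Lemma~\ref{l.row}(iii) holds at height $H_{j-1}+1-L_j\ge1$. If $M_{j-1}$ is not good, put $L_j=R_j=1$. Set
\[
X_j=1-L_j-R_j\,,\qquad H_j=\max\{f_j,\,H_{j-1}+X_j\}\,.
\]
All heights are at most $2m\le N/10$. Taking the maximum raises the height by at most one, which costs a factor $Cd$ by \eqref{e.upper}. Since $\tau_h$ increases with $h$, Lemma~\ref{l.row} shows that, when all matrices are good,
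\[
\Pi_{H_j}(M_j)\ge\frac{\tau_{f_{j-1}}^2}{Cd\,\omega_{i_j}}\,\Pi_{H_{j-1}}(M_{j-1})\,.
\]
The rows $i_1,\ldots,i_m$ are distinct, and before their replacement they are rows of $M_0$. So (G1) and Jensen's inequality give $\sum_j\log\omega_{i_j}\le m\log(CNd/m)$. Furthermore,
\[
\sum_{j=0}^{m-1}\log\frac1{\tau_{f_j}}\le C\log(2d)\sum_{r=1}^m\left(\frac{Nm}{r^2}\right)^{1/3}\le CN^{1/3}m^{2/3}\log(2d)\,.
\]
If $H_m\le k$, then $\Pi_k(M_m)\ge(Cd)^{-m}\Pi_{H_m}(M_m)$, and \eqref{e.walk} follows. It remains to bound $P(H_m>k)$.

\medskip\noindent
{\bf 3.\ The drift.}
Given $\mathcal F_{j-1}$, the index $i_j$ is uniform among the rows not yet replaced, and at most $2\theta N\le\rho N/4$ rows have been replaced. Hence $P(L_j=1\mid\mathcal F_{j-1})\ge\rho/2$ on $\{H_{j-1}\ge1\}$. Also $P(R_j=0\mid\mathcal F_{j-1},i_j)\le\delta$. Therefore
\[
\E\left[e^{X_j}\mid\mathcal F_{j-1}\right]\le(1-0.3\rho)(1+2\delta)\le1-\rho/5\qquad\text{on }\{H_{j-1}\ge1\}\,.
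\]
Suppose that $H_m>k$, and let $j<m$ be the last index with $H_j=f_j$. Then $H_{j+1},\ldots,H_m\ge1$, and
\[
X_{j+2}+\cdots+X_m=H_m-H_{j+1}\ge k-f_j\,.
\]
For a fixed $j$, this event has conditional probability at most $e^{f_j-k}(1-\rho/5)^{m-j-1}$ given $\mathcal F_{j+1}$. If $f_j=0$, then we must also have $X_{j+1}=1$, which has conditional probability at most $\delta$ given $\mathcal F_j$. These values of $j$ contribute at most $5\delta e^{-k}/\rho$ in total. If $f_j\ge1$, then $m-j\ge\sqrt m$ and $f_j\le\rho(m-j)/10$. These values contribute at most $Ce^{-c\sqrt m}=o(1)$.
\end{proof}

\section{Proof of Theorems \ref{t.div}--\ref{t.bdd}}
\label{sec:proofs}

In regimes (D) and (B), define for $0<\eta\le1$
\[
U_N=\frac1N\log|\det Y|\,,\qquad U_N^\eta=\frac1N\sum_{l=1}^N\log\max\{\sigma_l(Y),\eta\}\,,\qquad U=\int\log s\,\nu_z(ds)\,.
\]
As a function of $z$, $U$ is the logarithmic potential of the Brown measure of $T$. It is therefore finite for almost every $z$, and $\nu_z(\{0\})=0$ for such $z$. By Fact~\ref{f.girko}, it suffices to prove that $U_N-U\to0$ in probability for every $R$.

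Lemmas~\ref{l.gauss}--\ref{l.local} and the bound $\E\|Y\|_\HS^2=O(N)$ give
\begin{equation}
\label{e.trunc}
\lim_{N\to\infty}U_N^\eta=\int\log\max\{s,\eta\}\,\nu_z(ds)\ge U\quad\text{in probability}\,.
\end{equation}
Since $U_N\le U_N^\eta$, letting $\eta\downarrow0$ gives the required upper bound on $U_N$. It remains to show that
\begin{equation}
\label{e.goal}
\lim_{N\to\infty}P(U_N<U-\vep)=0\qquad\forall\,\vep>0\,.
\end{equation}
We will use the following consequence of \eqref{e.upper}. If $M$ is good, $1\le h\le N/2$ and $\sigma_h(Y)\ge\eta$, then
\begin{equation}
\label{e.compare}
N^{-1}\log\Pi_h(Y)\ge U_N^\eta-(h/N)\log(Cd)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.div}]
By Remark~\ref{r.compl}, we may assume (D). Then every $M^{[n]}$ has the law of $M$, and $\delta\to0$. Put
\[
m=\lfloor Nd^{-1/4}\rfloor\,,\qquad h=\lfloor\alpha m\rfloor\,,\qquad\eta_0=d^{-1/2}\,,\qquad Y^{[n]}=M^{[n]}/a\,.
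\]
Apply Proposition~\ref{p.walk} with $n=k=0$. Its error term is $O(Nd^{-1/6}\log d)=o(N)$, and $h\log a=o(N)$. So, with probability $1-o(1)$,
\[
N^{-1}\log|\det Y^{[m]}|\ge N^{-1}\log\Pi_h(Y^{[0]})-o(1)\,.
\]
By Lemma~\ref{l.moderate}, the expected number of singular values of $Y^{[0]}$ in $[0,\eta_0]$ is $o(h)$. By \eqref{e.compare}, with probability $1-o(1)$ the right-hand side is at least $U_N^{\eta_0}-o(1)$, where $U_N^{\eta_0}$ is computed from $Y^{[0]}$. For fixed $\eta$, Lemma~\ref{l.moderate} also gives
\[
\E\left[U_N^\eta-U_N^{\eta_0}\right]=\int_{\eta_0}^\eta\frac{\E\,\#\{l\colon\,\sigma_l(Y)\le t\}}{Nt}\,dt\le C\eta\,.
\]
The difference on the left is non-negative. Markov's inequality and \eqref{e.trunc} now show that the upper limit of the probability in \eqref{e.goal} is at most $C\eta/\vep$. Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bdd}]
Steps 1--3 treat $\lambda>1$, so that (B) holds and $Y=M$. The new difficulty is that the matrix from which the replacements start does not have the law of $M$, and we have no analogue of Lemma~\ref{l.moderate} for it. We therefore run the process over many time scales and select a favorable one.

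\medskip\noindent
{\bf 1.\ Dyadic time scales.}
Fix $\beta\in(0,1)$, choose $K$ such that $\delta\le\beta\rho/100$, and fix an even integer $J$. Let $n_*$ be Binomial$(N,\theta)$, independent of the process in Section~\ref{sec:many}. The rows underlying $M^{[n_*]}$ are i.i.d.\ with law $(1-\theta)\pi_0+\theta\pi_1=\pi$, so we may take $M=M^{[n_*]}$. With probability $1-o(1)$ we have $\theta N/2\le n_*\le2\theta N$, and we apply Proposition~\ref{p.walk} conditionally on such a value. For $0\le j\le J$, put
\[
t_j=2^{-j-1}\theta\,,\qquad M_j=M^{[n_*-\lfloor t_jN\rfloor]}\,,
\]
and put $M_{J+1}=M$. Let $m_j$ be the number of replacements between $M_j$ and $M_{j+1}$, and define
\[
h_j=\lfloor\alpha m_j\rfloor\,,\qquad F_j=N^{-1}\log\Pi_{h_j}(M_j)\,,\qquad\ell_j=\log^+\left(1/\sigma_{h_j}(M_j)\right)\,.
\]
Then $ct_jN\le h_j\le t_jN$. All these quantities are finite, because $z$ is almost surely not an eigenvalue.

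For $j<J$, use \eqref{e.walk} with $k=\lceil\log N\rceil$. Together with \eqref{e.upper}, it shows that, with probability $1-o(1)$,
\begin{equation}
\label{e.chain}
F_j-Ct_j^{2/3}\le N^{-1}\log\Pi_k(M_{j+1})\le F_{j+1}-ct_{j+1}\ell_{j+1}+Ct_j\,,\qquad0\le j<J\,.
\end{equation}
For the last stretch, use \eqref{e.walk} with $k=0$. With probability at least $1-\beta-o(1)$,
\begin{equation}
\label{e.last}
U_N\ge F_J-Ct_J^{2/3}\,.
\end{equation}

\medskip\noindent
{\bf 2.\ A favorable scale.}
By \eqref{e.upper}, $F_J\le C$ and $F_0\ge N^{-1}\log|\det M_0|-C$. Since $\sup_{\zeta\in\bbc}\E\log^+(1/|\zeta-z|)\le C$ and $z$ is independent of the graph, Markov's inequality gives $F_0\ge-C/\beta$ with probability at least $1-\beta-o(1)$. Summing \eqref{e.chain}, we obtain
\[
\sum_{j=1}^Jt_j\ell_j\le C/\beta\,.
\]
So there is a random $j\in(J/2,J]$ with $t_j\ell_j\le C/(\beta J)$. For this $j$, \eqref{e.chain} and \eqref{e.last} give
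\begin{equation}
\label{e.fav}
U_N\ge F_j-C2^{-J/3}\,.
\end{equation}

\medskip\noindent
{\bf 3.\ Return to the original matrix.}
The matrices $M_j$ and $M$ differ in at most $m=\lfloor t_jN\rfloor$ rows. By Fact~\ref{f.pert} and \eqref{e.upper},
\[
\Pi_{h_j}(M_j)\ge e^{-m\ell_j}\prod_{l=h_j+1}^{N-m}\sigma_l(M)\ge e^{-m\ell_j}\,(CN/m)^{-m}\,\Pi_{h_j}(M)\,.
\]
For almost every $z$ there is an $\eta\in(0,1]$ such that $\nu_z([0,\eta])<\alpha t_J/2$. By Lemma~\ref{l.local}, with probability $1-o(1)$ we then have $\sigma_{h_i}(M)\ge\eta$ for all $i\le J$. Combining the last display with \eqref{e.trunc}, \eqref{e.compare} and \eqref{e.fav}, we find that
\[
U_N\ge U-\frac C{\beta J}-C2^{-J/3}-o(1)
\]
with probability at least $1-2\beta-o(1)$. Letting $J\to\infty$ and then $\beta\downarrow0$ proves \eqref{e.goal}.

\medskip\noindent
{\bf 4.\ The case $\lambda\le1$.}
A vertex on a directed cycle either lies on a cycle of length at most $r$ or can reach more than $r$ vertices. For fixed $r$, the expected number of vertices of the first kind is bounded. The fraction of the second kind converges to the probability that a Poisson($\lambda$) branching process has more than $r$ individuals, which vanishes as $r\to\infty$. Thus only $o(N)$ vertices lie on cycles, in probability. Ordering the strongly connected components makes $\Delta_N$ block triangular, and each vertex on no cycle forms a block of order one. So all but $o(N)$ eigenvalues can be matched with the diagonal entries of $\Delta_N$, whose empirical law converges to that of minus a Poisson($\lambda$) variable.
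\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Atoms}

Unlike $\mu_\infty$, the measure $\mu_\lambda$ is never absolutely continuous.

\begin{prop}
Let $\lambda>1$, and let $q\in(0,1)$ solve $q=e^{-\lambda(1-q)}$. Then
\[
\mu_\lambda(\{-k\})\ge e^{-\lambda}\frac{\lambda^k}{k!}\left[1-(1-q)(1-q^k)\right]\,,\qquad k=0,1,2,\ldots
\]
\end{prop}

\begin{proof}
The right-hand side is the probability that the root of $\bbt_\lambda$ has out-degree $k$ and either reaches, or is reached from, only finitely many vertices. Replace ``finitely many'' by ``at most $r$''. By local convergence, the resulting probability is the limiting fraction of such vertices in $\bbg_N$. All but $o(N)$ of them lie on no cycle, and so each of these contributes an eigenvalue $-k$, as in Step 4 above. Apply Theorem~\ref{t.bdd} and the portmanteau theorem to the closed set $\{-k\}$, and let $r\to\infty$.
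\end{proof}

\subsection{Large mean degree}

Because Theorem~\ref{t.div} imposes no rate of growth, the two regimes match.

\begin{prop}
As $\lambda\to\infty$, the image of $\mu_\lambda$ under $\zeta\mapsto(\zeta+\lambda)/\sqrt\lambda$ converges weakly to $\mu_\infty$. In particular, $\lim_{\lambda\to\infty}\mu_\lambda(\bbr)=0$.
\end{prop}

\begin{proof}
Let $\lambda_k\to\infty$. By Theorem~\ref{t.bdd}, there is an increasing sequence $N_k\ge k\lambda_k$ with the following property. For $N=N_k$ and $p=\lambda_k/N_k$, the rescaled versions of $\esd(\Delta_N)$ and $\mu_{\lambda_k}$ are within Prokhorov distance $1/k$ with probability at least $\frac12$. Along this sequence $Np(1-p)\sim\lambda_k\to\infty$, so Theorem~\ref{t.div} gives the first claim. The second follows because $\bbr$ is closed and $\mu_\infty$ has a density.
\end{proof}

\appendix

\section{Basic facts}
\label{sec:facts}

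The first fact can be found in \cite{BC}, and its operator version in \cite{FK}.

\begin{fact}
\label{f.pert}
For $N\times N$ matrices, $\sum_l(\sigma_l(B)-\sigma_l(B'))^2\le\|B-B'\|_\HS^2$. If $B-B'$ has rank at most $m$, then $\sigma_l(B')\ge\sigma_{l-m}(B)$ for $l>m$, so the distribution functions of $\nu(B)$ and $\nu(B')$ differ by at most $m/N$. The last bound also holds for affiliated operators, with $m/N$ replaced by the trace of the range projection of the difference. If $B$ has independent rows and $f$ has bounded variation, then $\int f\,d\nu(B)-\E\int f\,d\nu(B)\to0$ in probability as $N\to\infty$.
\end{fact}

The next two facts are the Vapnik-Chervonenkis inequality \cite{VC} and the Kolmogorov-Rogozin inequality \cite{Rog}, the latter applied to the real or the imaginary part.

\begin{fact}
\label{f.vc}
Let $X_1,\ldots,X_N$ be i.i.d.\ in a finite set, and let $\mathcal C$ be a class of subsets that cuts out at most $\Gamma$ subsets of any $2N$ points. If $Nt^2\ge2$, then
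\[
P\left(\sup_{A\in\mathcal C}\left|N^{-1}\#\{l\colon\,X_l\in A\}-P(X_1\in A)\right|>t\right)\le4\Gamma e^{-Nt^2/8}\,.
\]
For the half-spaces of $\bbr^m$ with $m<2N$, one may take $\Gamma=(2eN/(m+1))^{m+1}$.
\end{fact}

\begin{fact}
\label{f.kr}
Let $\xi_1,\ldots,\xi_N$ be i.i.d.\ Bernoulli$(q)$ with $q\le\frac12$, and let $x\in\bbc^N$ satisfy $x_m^*\ge t>0$. Then, with an absolute constant $C$,
\[
\sup_{\gamma\in\bbc}P\Bigl(\Bigl|\sum_j\xi_jx_j-\gamma\Bigr|\le t/8\Bigr)\le\frac C{\sqrt{mq}}\,.
\]
\end{fact}

\begin{fact}
\label{f.gauss}
Let $x$ be a standard complex Gaussian vector in a subspace of $\bbc^N$ of dimension $h\ge1$. With probability at least $0.9$,
\[
x_{\lceil h/4\rceil}^*\ge\sqrt{h/(200N)}\qquad\text{and}\qquad\|x\|_2\le10\sqrt h\,.
\]
\end{fact}

\begin{proof}
The variances $\E|x_j|^2$ are at most $1$ and add up to $h$. So at least $h/2$ of them are at least $h/(2N)$. Each such coordinate has $|x_j|^2<h/(200N)$ with probability at most $0.01$. Apply Markov's inequality to the number of these failures and to $\|x\|_2^2$.
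\end{proof}

Part (d) of the following fact is the inequality on which \cite{SSS1} is based.

\begin{fact}
\label{f.row}
Let $B$ be an $N\times N$ matrix with $i$-th row $X$, and let $0\le h<N$. Let $P$ project onto left singular vectors of the $h$ smallest singular values of $B$. Let $Q$ project onto right singular vectors of the $h$ smallest singular values of $B^{(i)}$. Then
\begin{itemize}
\item[(a)] $\sigma_l(B)\ge\sigma_l(B^{(i)})$ for all $l$, and hence $\Pi_h(B)\ge\Pi_h(B^{(i)})$;
\item[(b)] $\Pi_h(B)\le\left(\sigma_{h+1}(B^{(i)})+\|X\|_2\right)\Pi_{h+1}(B^{(i)})$;
\item[(c)] $\Pi_h(B^{(i)})\ge\|Pe_i\|_2\,\Pi_h(B)$;
\item[(d)] $\Pi_{h-1}(B)\ge\|XQ\|_2\,\Pi_h(B^{(i)})$ if $h\ge1$.
\end{itemize}
\end{fact}

\begin{proof}
We have $B^*B=B^{(i)*}B^{(i)}+X^*X$, which gives (a). Recall that $\Pi_h(B)^2$ is the largest determinant of a compression of $B^*B$ to a subspace of dimension $N-h$.

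Let $S$ be the compression of $B^{(i)*}B^{(i)}$ to such a subspace, and let $y$ be the projection of $X^*$ onto it. Then
\[
\det(S+yy^*)=\det S+y^*\,{\rm adj}(S)\,y\le\Pi_h(B^{(i)})^2+\|X\|_2^2\,\Pi_{h+1}(B^{(i)})^2\,,
\]
which gives (b).

On the span of its top $N-h$ right singular vectors, $B$ equals $V\Sigma$, where $\Sigma$ is diagonal and $V$ is an isometry with $VV^*=I-P$. The compression of $B^{(i)*}B^{(i)}$ to this span is $\Sigma(I-V^*e_ie_i^*V)\Sigma$. Its determinant is $\|Pe_i\|_2^2\,\Pi_h(B)^2$, which gives (c).

For (d), assume that $XQ\ne0$, and compress to the span of $QX^*$ and the kernel of $Q$. The compression of $B^{(i)*}B^{(i)}$ dominates a diagonal matrix whose entries are $0$ and the squares of the top $N-h$ singular values of $B^{(i)}$. Adding the compression of $X^*X$ to this diagonal matrix gives determinant $\|XQ\|_2^2\,\Pi_h(B^{(i)})^2$.
\end{proof}

The last fact is a version of Girko's Hermitization, in the form developed in \cite{TV}.

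\begin{fact}
\label{f.girko}
Let $B_N$ be $N\times N$ random matrices with $\E\|B_N\|_\HS^2=O(N)$. Let $\mu$ be a probability measure on $\bbc$ with $\int\log^+|\zeta|\,\mu(d\zeta)<\infty$. Suppose that, for every $R\ge2$ and an independent uniform point $z\in\mathcal K_R$,
\[
\lim_{N\to\infty}N^{-1}\log|\det(B_N-z)|=\int\log|\zeta-z|\,\mu(d\zeta)\quad\text{in probability}\,.
\]
Then $\esd(B_N)\to\mu$ weakly in probability.
\end{fact}

\begin{proof}
The sets $\mathcal K_R$ exhaust $\bbc$ up to a null set. So the convergence holds in $P\otimes dz$-measure on every disc. The squared moduli of the eigenvalues of $B_N$ add up to at most $\|B_N\|_\HS^2$. By Jensen's inequality, the functions $N^{-1}\log|\det(B_N-z)|$ are therefore bounded in $L^2(P\otimes dz)$ on every disc, and so they converge in $L^1$. Integrating against $(2\pi)^{-1}\nabla^2\varphi$, with $\varphi$ smooth and compactly supported, gives $\int\varphi\,d\,\esd(B_N)\to\int\varphi\,d\mu$ in $L^1(P)$.
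\end{proof}

\end{document}
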